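\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\coker}{\operatorname{coker}}
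\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Automorphism groups of graph algebras]{Homotopy groups of automorphism groups for $C^*$-algebras of arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every countable directed graph $E$, the identity component of $\Aut(C^*(E))$ is weakly homotopy equivalent to the identity component of the monoid of endomorphisms. We use this to compute the higher homotopy groups of the automorphism group of every stabilized graph algebra. For row-finite $E$, each is an extension of a kernel of $A_E-I$ by a cokernel of $A_E-I$, with coefficients in the homotopy groups of the unitary groups of the vertex corners. No assumption is made on the ideal structure, and the graph may have sinks and loops without exits.
\end{abstract}

\maketitle

\section{Introduction}

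Graph algebras contain the Cuntz-Krieger algebras, the Toeplitz algebra and, up to Morita equivalence, all AF algebras. A single graph algebra may have infinitely many ideals, with subquotients of all these kinds. Even so, its topological invariants tend to be governed by one operator, $A_E-I$, where $A_E$ is the vertex matrix. For example, if $G$ is row-finite, has no sinks, and every loop has an exit, then $\ext(C^*(G))$ is the cokernel of $A_G-I$ on $\prod_{G^0}\Z$ \cite{Tom2}. Tomforde \cite{Tom1}, following \cite{RTW}, used this to compare graphs obtained by adding a sink to $G$. For essential extensions, the class of the Wojciech vector in this cokernel decides when one algebra embeds as a full corner of the other over $C^*(G)$.

Such results compare two algebras. To compare two locally trivial families of algebras, one needs the homotopy type of the automorphism group of the fibre. For the compact operators $\K$ this is Dixmier-Douady theory \cite[Chapter 10]{Dix}. The homotopy groups have also been computed for classes of AF algebras by Thomsen \cite{Tho1} and Nistor \cite{Nis}, for Kirchberg algebras by Dadarlat \cite{Dad}, and for strongly self-absorbing algebras by Dadarlat and Pennig \cite{DP}. Cuntz \cite{Cun} treated the endomorphisms of Cuntz-Krieger algebras, and Matsumoto and Sogabe \cite{MS} studied the automorphism groups of the simple ones. Sogabe \cite{Sog} treated the Cuntz-Toeplitz algebras, which correspond to adding a sink to a graph with one vertex and at least two loops.

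The method in these cases is to compare automorphisms with endomorphisms. For Kirchberg algebras the comparison rests on the Kirchberg-Phillips theorem, and for Cuntz-Toeplitz algebras it also uses an absorption theorem for extensions. In this paper we make the comparison for all graph algebras. Write $\End(\A)$ for the nondegenerate endomorphisms of $\A$ with the point-norm topology, and let a subscript $0$ denote the path component of the identity.

\begin{theorem*}
Let $E$ be any countable graph and let $\A=C^*(E)$. Then $\Aut(\A)\cap\End_0(\A)=\Aut_0(\A)$, and the inclusion $\Aut_0(\A)\to\End_0(\A)$ is a weak homotopy equivalence.
\end{theorem*}

Endomorphisms can be described by generators and relations, and this leads to a formula. Let $U_v$ be the unitary group of $p_vC^*(E)p_v$. An edge from $v$ to $w$ embeds $U_w$ in $U_v$, so $A_E-I$ acts with coefficients in the groups $\pi_n(U_v)$. Denote the resulting map by $(A_E-I)_n$.

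\begin{theorem*}
Let $E$ be a row-finite graph. For every $n\geq1$ there is an exact sequence
$$0\to\coker(A_E-I)_n\to\pi_n\big(\Aut(C^*(E)\otimes\K)\big)\to\ker(A_E-I)_{n-1}\to0.$$
\end{theorem*}

Every graph algebra is stably isomorphic to the algebra of a row-finite graph \cite{DT}, so this covers all stabilized graph algebras. There is a companion long exact sequence for $\Aut(C^*(E))$. We do not compute $\pi_0$, and we do not decide whether the sequence splits.

The proof uses no classification theorem and no $KK$-theory. Its main step implements a homotopy of homomorphisms out of $C^*(E)$ by unitaries, in an arbitrary target algebra. That step adapts three known devices: R{\o}rdam's tower argument for Cuntz algebras \cite{Ror1}, Phillips' rotation argument for exponential length \cite{Phi}, and Berg's technique of spreading a perturbation along a shift \cite{Berg}. Loops at which Condition~(K) fails need a separate argument with Lie brackets, in the spirit of Chow's connectivity theorem.

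The paper is arranged as follows. In \S\ref{prelim} we fix notation and quote two theorems. In \S\ref{homotopy} we pass from homotopy to asymptotic unitary equivalence. We prove the first theorem above in \S\ref{autend} and the second in \S\ref{vertex}. In \S\ref{sinks} we identify the coefficients with $K$-groups at vertices with two simple loops, and we see where the Wojciech vector enters. We finish with an example and an observation about bundles.

\section{Preliminaries}\label{prelim}

A graph $E=(E^0,E^1,r,s)$ has countably many vertices and edges. It need not be row-finite unless we say so. A \emph{Toeplitz $E$-family} $(P,S)$ in a $C^*$-algebra $D$ consists of mutually orthogonal projections $P_v$ and partial isometries $S_e$ with mutually orthogonal ranges, such that
$$S_e^*S_e=P_{r(e)}\quad\text{and}\quad S_eS_e^*\leq P_{s(e)}.$$
The algebra $C^*(E)$ is generated by a universal such family $(p,s)$ subject to $p_v=\sum_{s(e)=v}s_es_e^*$ whenever $0<|s^{-1}(v)|<\infty$. For a path $\alpha=\alpha_1\cdots\alpha_n$, where $r(\alpha_i)=s(\alpha_{i+1})$, put $S_\alpha=S_{\alpha_1}\cdots S_{\alpha_n}$. The ranges of $S_\alpha$ and $S_\beta$ are orthogonal unless one path is an initial segment of the other.

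A \emph{simple loop} at $w$ is a path of positive length from $w$ to $w$ which does not meet $w$ in between. We call it \emph{solitary} if it is the only simple loop at $w$. Thus Condition~(K) says that there are no solitary loops. The vertices of a solitary loop are distinct, and a path which leaves it never returns. We regard its cyclic permutations as the same loop. Let $\Gamma$ be the set of solitary loops, each with a chosen base point. Distinct members of $\Gamma$ have no vertex in common.

Let $\gamma=\gamma_1\cdots\gamma_k$ be a solitary loop at $w$. Then $P_w-S_\gamma S_\gamma^*$ is an orthogonal sum of projections equivalent to the $P_{s(\gamma_i)}-S_{\gamma_i}S_{\gamma_i}^*$. So the ideal it generates does not depend on the base point, and $S_{\gamma_i}S_{\gamma_i}^*=P_{s(\gamma_i)}$ modulo this ideal.

We write $U(1+D)$ for the unitaries in the unitization of $D$ with scalar part $1$, and $U_0(1+D)$ for the identity component. If $D$ is unital we identify these with $U(D)$ and $U_0(D)$. For $u\in U_0(1+D)$, let $\ell(u)$ be the infimum of the lengths of paths in $U(1+D)$ from $1$ to $u$. We use two standard facts freely. A path of finite families of orthogonal projections is implemented by a path in $U(1+D)$ starting at $1$. A path of unitaries starting at $1$ lifts from a quotient to such a path.

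For homomorphisms $\phi,\psi:C\to D$, write $\phi\sim\psi$ if there is a norm continuous path $(v_t)_{t\geq0}$ in $U(1+D)$ with $v_0=1$ and $\Ad v_t\circ\phi\to\psi$ pointwise. This is an equivalence relation, and it is preserved by composition on either side.

The first result we quote is the Rokhlin property of the shift on the CAR algebra \cite{BKRS}, in the form given in \cite{Ror1} and \cite[\S5.1]{Ror2}.

\begin{theorem}\label{rokhlin}
Let $m$ be a power of $2$ and let $\eta>0$. There are $k$ and projections $e_j\in M_2^{\otimes k}$, $j\in\Z/m$, with sum $1$ and $\|1\otimes e_j-e_{j+1}\otimes1\|<\eta$ in $M_2^{\otimes(k+1)}$.
\end{theorem}

The same then holds in $M_n^{\otimes k}$ for every even $n$. The second result is the asymptotic form of Elliott's intertwining theorem. It is the case of the trivial group in \cite[\S4]{Sza}.

\begin{theorem}\label{intertwine}
Let $\phi,\psi$ be nondegenerate endomorphisms of a separable $C^*$-algebra $C$ with $\phi\psi\sim\id$ and $\psi\phi\sim\id$. Then there is a strictly continuous path of unitaries $(u_t)_{t\geq0}$ in $\M(C)$ such that $\Ad u_t\circ\phi$ converges pointwise to an automorphism of $C$.
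\end{theorem}

Replacing $u_t$ by $u_0^*u_t$, we may take $u_0=1$.

\section{Homotopy and asymptotic unitary equivalence}\label{homotopy}

Homotopic homomorphisms out of $C(\T)$ need not be approximately unitarily equivalent. We must therefore restrict how a homotopy moves the solitary loops.

\begin{definition}
Let $(\phi_t)_{t\in[0,1]}$ be a homotopy of homomorphisms $C^*(E)\to D$. For $\gamma\in\Gamma$ based at $w$, let $J_\gamma$ be the ideal of $D$ generated by $\phi_t(p_w-s_\gamma s_\gamma^*)$. It does not depend on $t$. The homotopy is \emph{stationary} if for each $\gamma$ there is a continuous path $x_t$ in $D/J_\gamma$ such that, modulo $J_\gamma$,
$$x_0=x_t^*x_t=\phi_0(p_w),\qquad x_tx_t^*=\phi_t(p_w),\qquad \phi_t(s_\gamma)=x_t\phi_0(s_\gamma)x_t^*.$$
\end{definition}

Conjugation by a continuous path of unitaries preserves this property. Under Condition~(K) every homotopy is stationary. This section is devoted to the following theorem.

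\begin{theorem}\label{rigid}
Let $E$ be a countable graph and let $D$ be any $C^*$-algebra. If $(\phi_t)$ is a stationary homotopy of homomorphisms $C^*(E)\to D$, then $\phi_0\sim\phi_1$.
\end{theorem}

We begin with a finite graph $F$ and a Toeplitz $F$-family $(P,S)$ in $D$. Put $\D=\bigoplus_vP_vDP_v$ and $\UU=U_0(1+\D)$. The formula $\lambda(a)=\sum_eS_eaS_e^*$ defines an endomorphism of $\D$, which we extend unitally to the unitization. It satisfies $\lambda(a)S_e=S_ea$. For $U\in\UU$, the partial isometries $US_e$ form another Toeplitz family $(P,US)$, whose endomorphism is $\Ad U\circ\lambda$. Define
$$\delta_S(U)=\inf\{\|V-U\lambda(V)\|:V\in\UU\}.$$
Since $VS_eV^*=V\lambda(V)^*S_e$, the families $(P,S)$ and $(P,US)$ are approximately unitarily equivalent when $\delta_S(U)=0$. The function $\delta_S$ is continuous, and
\begin{equation}\label{delta}
\begin{gathered}
\delta_S(U'U)\leq\delta_{US}(U')+\delta_S(U),\\
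\delta_{US}(U^*)=\delta_S(U),\qquad\delta_S(\lambda(U))=\delta_S(U).
\end{gathered}
\end{equation}
These follow by using $V'V$, $V^*$ and $U^*V$, respectively, in the infimum.

\begin{lemma}\label{sparse}
Let $p\in\D$ be a projection with $p\lambda^j(p)=0$ for $1\leq j\leq m$. If $g$ is joined to $1$ by a path of length $L$ in $U(1+p\D p)$, then $\delta_S(g)\leq L/m$.
\end{lemma}

\begin{proof}
Choose $g=g_0,g_1,\dots,g_m=1$ on the path with $\|g_j-g_{j-1}\|\leq L/m$, and put $V=g\prod_{j=1}^m\lambda^j(g_j)$. Then $g\lambda(V)=g\prod_{j=1}^m\lambda^j(g_{j-1})$. The projections $p,\lambda(p),\dots,\lambda^m(p)$ are mutually orthogonal, so $\|V-g\lambda(V)\|\leq L/m$.
\end{proof}

\begin{lemma}\label{core}
Let $T_1,\dots,T_{n+2}$ be isometries with orthogonal ranges in a unital $C^*$-algebra $B$, where $n\geq2$ is even. Put $\tau(b)=\sum_{i=1}^nT_ibT_i^*$, and put $\mu(y)=1+\tau(y-1)$ for $y\in U(B)$. For $u\in U_0(B)$ and $\varepsilon>0$ there is $y\in U_0(B)$ with
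$$\|y-u\mu(y)\|<\varepsilon\quad\text{and}\quad\ell(y)<\ell(u)+8.$$
\end{lemma}

\begin{proof}
The map $\mu$ is an isometric group endomorphism of $U(B)$. We first show that
\begin{equation}\label{length}
\ell(\mu(y))<7\quad\text{for all }y\in U_0(B).
\end{equation}
Let $f=\tau(1)$. Choose unitaries $\tau(y)=x_0,x_1,\dots,x_N=f$ in $fBf$ with consecutive distances less than $1/2$. Using $T_{n+1}$ and $T_{n+2}$ we find $2N$ orthogonal copies of $f$ under $1-f$, so we may work in $M_{2N+1}(fBf)$. Rotations join $\diag(x_0,f,\dots,f)$ to
$$\diag(x_0,x_1^*,x_1,\dots,x_N^*,x_N)$$
by a path of length at most $\pi$. This unitary is within $1/2$ of
$$\diag(x_0,x_0^*,x_1,\dots,x_{N-1}^*,x_N),$$
which rotations join to the identity by a path of length at most $\pi$. This proves \eqref{length}.

Put $u_j=u\mu(u)\cdots\mu^{j-1}(u)$, with $u_0=1$, and $L=\ell(u)+7$. Let $m$ be a power of $2$. Since $u_m=u\mu(u_{m-1})$, by \eqref{length} there are $u_m=z_0,z_1,\dots,z_m=1$ in $U_0(B)$ with consecutive distances at most $L/m$. The unitaries $y_j=u_j\mu^j(z_j)$ satisfy
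$$y_m=y_0\quad\text{and}\quad\|u\mu(y_j)-y_{j+1}\|\leq L/m.$$

Take $e_j\in M_n^{\otimes k}$ from Theorem~\ref{rokhlin} with $\eta=m^{-2}$. Identify $M_n^{\otimes(k+1)}$ with the span of the $T_\alpha T_\beta^*$, where $\alpha,\beta$ are words of length $k+1$ in $1,\dots,n$. This algebra has unit $\tau^{k+1}(1)$ and commutes with $\tau^{k+1}(B)$. Hence
$$v=1+\sum_{j=0}^{m-1}(e_j\otimes1)\,\tau^{k+1}(y_j-1)$$
belongs to $U_0(B)$. Applying $\tau$ to $v-1$ gives $\sum_j(1\otimes e_j)\tau^{k+1}(\mu(y_j)-1)$. Therefore
$$\mu^{k+1}(u)\mu(v)=1+\sum_{j=0}^{m-1}(1\otimes e_j)\,\tau^{k+1}(u\mu(y_j)-1).$$
Replacing $u\mu(y_j)$ by $y_{j+1}$ changes the right side by at most $L/m$. Then replacing $1\otimes e_j$ by $e_{j+1}\otimes1$ changes it by at most $2/m$, and produces $v$. So $y=u_{k+1}v$ satisfies
$$\|y-u\mu(y)\|=\|v-\mu^{k+1}(u)\mu(v)\|\leq(L+2)/m.$$
For large $m$ this is less than $\min(\varepsilon,1/2)$, and then \eqref{length} gives the bound on $\ell(y)$.
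\end{proof}

The bound on $\ell(y)$ does not depend on $n$. This is what lets us pass to an arbitrary finite graph.

\begin{lemma}\label{edge}
Let $e$ be an edge which is not on a solitary loop of $F$. Let $w=r(e)$, $B=P_wDP_w$ and $u\in U_0(B)$. Then $U=1+S_e(u-P_w)S_e^*$ satisfies $\delta_S(U)=0$.
\end{lemma}

\begin{proof}
The family $S'=US$ is obtained from $S$ by replacing $S_e$ with $S_eu$. Let $\PP$ be the set of paths in which $e$ occurs exactly once, as the last edge. No member of $\PP$ is a proper initial segment of another, so the $S_\alpha$ with $\alpha\in\PP$ have orthogonal ranges.

Let $\RR=\{\alpha\in\PP:s(\alpha)=w\}$. We claim that $|\RR|\neq1$. If $\RR=\{\beta\}$, then $\beta$ is a simple loop at $w$. By hypothesis there is another simple loop $\beta'$ at $w$. But then $\beta'$ or $\beta'\beta$ is a second member of $\RR$.

List $\PP$ in order of nondecreasing length. Given $m\geq1$, let $\Omega$ be a finite initial part of the list which contains all members of length at most $m$. For $y\in U_0(B)$ put
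$$\mu_\Omega(y)=P_w+\sum_{\beta\in\Omega\cap\RR}S_\beta(y-P_w)S_\beta^*.$$
We shall show that
\begin{equation}\label{estimate}
\delta_S(U)\leq\|y-u\mu_\Omega(y)\|+\ell(y)/m.
\end{equation}
Let $\partial\Omega$ consist of the paths in $\PP\setminus\Omega$ which lie in $\Omega$ after the first edge is deleted. Put
$$V=1+\sum_{\alpha\in\Omega}S_\alpha(y-P_w)S_\alpha^*,\qquad g=1+\sum_{\alpha\in\partial\Omega}S_\alpha(y-P_w)S_\alpha^*.$$
The paths $f\alpha$ with $f\in F^1\setminus\{e\}$ and $\alpha\in\Omega$ make up $(\Omega\setminus\{e\})\cup\partial\Omega$. Hence
$$g^*U\lambda(V)=1+S_e(u\mu_\Omega(y)-P_w)S_e^*+\sum_{\alpha\in\Omega\setminus\{e\}}S_\alpha(y-P_w)S_\alpha^*,$$
and so $\delta_S(g^*U)\leq\|y-u\mu_\Omega(y)\|$. By \eqref{delta} it remains to show that $\delta_{S'}(g^*)\leq\ell(y)/m$.

We apply Lemma~\ref{sparse} to $S'$ and the projection
$$p=\sum_{\alpha\in\partial\Omega}S_\alpha S_\alpha^*=\sum_{\alpha\in\partial\Omega}S'_\alpha S_\alpha'^*.$$
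If its hypothesis failed, there would be $\alpha,\alpha'\in\partial\Omega$ and a path $\nu$ with $1\leq|\nu|\leq m$ such that one of $\alpha$ and $\nu\alpha'$ is an initial segment of the other. Since $|\alpha|>m$, the path $\nu$ avoids $e$. So $\nu\alpha'\in\PP$, which forces $\nu\alpha'=\alpha$. Then $\alpha'$ is a proper terminal segment of $\alpha$ and lies in $\Omega$, a contradiction. This proves \eqref{estimate}. There are now three cases.

\smallskip
\noindent\textsc{Case 1:} $\RR$ is empty. Take $y=u$ in \eqref{estimate} and let $m\to\infty$.

\smallskip
\noindent\textsc{Case 2:} $\RR$ is infinite. For each $m$ choose $\Omega$ with $|\Omega\cap\RR|$ even and positive. Lemma~\ref{core} and \eqref{estimate} give $\delta_S(U)\leq(\ell(u)+8)/m$. Let $m\to\infty$.

\smallskip
\noindent\textsc{Case 3:} $2\leq|\RR|<\infty$. The isometries $T_\beta=S_\beta$, $\beta\in\RR$, form a Toeplitz family in $B$ for a graph with one vertex. Every edge of that graph falls under Case~2. Let $\mu$ be the associated endomorphism of $U(B)$, so that $\mu=\mu_\Omega$ whenever $\Omega\supseteq\RR$. Replacing the $T_\beta$ by $T_\beta u$ one at a time and using \eqref{delta}, we get $\delta_T(u)=\delta_T(\mu(u))=0$. So for each $\varepsilon>0$ there is $y\in U_0(B)$ with $\|y-u\mu(y)\|<\varepsilon$. Keep $y$ fixed and let $m\to\infty$ in \eqref{estimate}.
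\end{proof}

\begin{lemma}\label{vertexlemma}
Let $w\in F^0$ and $B=P_wDP_w$.
\begin{enumerate}
\item If $w$ is not on a solitary loop of $F$, then $\delta_S$ vanishes on $U_0(1+B)$.
\item If $\gamma$ is a solitary loop of $F$ at $w$, and $J$ is the ideal of $B$ generated by $p=P_w-S_\gamma S_\gamma^*$, then $\delta_S$ vanishes on $U_0(1+J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $U\in U_0(1+B)$ we have $\lambda(U)=\prod_{r(e)=w}(1+S_e(U-1)S_e^*)$. Apply Lemma~\ref{edge} to these edges in turn, and use \eqref{delta}.

(2) Every loop at $w$ is a power of $\gamma$, so $p\lambda^j(p)=0$ for all $j\geq1$. Let $\mathfrak p$ be the set of skew-adjoint $k\in B$ with $(1-p)k(1-p)=0$. For $k\in\mathfrak p$ put $h=\sum_{j=0}^{m-1}(1-j/m)\lambda^j(k)$. Since $k=pk+(1-p)kp$ and the $\lambda^j(p)$ are orthogonal,
$$\|h-k-\lambda(h)\|=\frac1m\Big\|\sum_{j=1}^m\lambda^j(k)\Big\|\leq\frac{2\|k\|}{\sqrt m}.$$
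Taking $V=\exp(h/N)$ gives
$$\delta_S(\exp(k/N))\leq\frac{2\|k\|}{N\sqrt m}+\frac c{N^2},$$
where $c$ depends only on $m$ and $\|k\|$.

If $U\in U_0(1+B)$, then passing from $S$ to $US$ replaces $S_\gamma$ by $US_\gamma$, and hence $\mathfrak p$ by $U\mathfrak pU^*$. So the same estimate holds for each of the families $\exp(jk/N)S$. Summing over $0\leq j<N$ by \eqref{delta}, and letting $N$ and then $m$ tend to infinity, we get $\delta_S(\exp k)=0$. Applying this conclusion to the family $US$ gives
$$\delta_S(U\exp k)\leq\delta_{US}(\exp(UkU^*))+\delta_S(U)=\delta_S(U).$$
Thus $\delta_S$ vanishes on the closed group $H$ generated by $\exp\mathfrak p$.

By the Trotter product and commutator formulas, the skew-adjoint $k$ with $\exp(\R k)\subseteq H$ form a closed real Lie algebra $\mathfrak h\supseteq\mathfrak p$. For $a,b\in(1-p)Bp$,
$$[a-a^*,b-b^*]=(ba^*-ab^*)+(b^*a-a^*b).$$
The last term lies in $\mathfrak p$, so $ba^*-ab^*\in\mathfrak h$. The elements $ba^*$ span a dense subspace of $(1-p)J(1-p)$. Hence $\mathfrak h$ contains every skew-adjoint element of $J$, and $U_0(1+J)\subseteq H$.
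\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
We first show that $\phi_0$ and $\phi_1$ are approximately unitarily equivalent by unitaries in $1+D$.

Any finite subgraph of $E$ lies in a finite subgraph $F$ whose solitary loops are all solitary in $E$. Indeed, for each offending loop we adjoin a second simple loop at its base point, and this creates no new solitary loop. It is enough to treat the path $(P(t),S(t))$ of Toeplitz $F$-families given by $\phi_t$. After conjugating by a path of unitaries, we may assume that $P(t)=P$ is constant.

Let $\gamma=\gamma_1\cdots\gamma_k$ be a solitary loop of $F$, and let $x_t$ be as in the definition of a stationary homotopy. Working modulo $J_\gamma$, put
$$a_i(t)=S_{\gamma_i}(t)\cdots S_{\gamma_k}(t),\qquad x^{(i)}_t=a_i(t)x_ta_i(0)^*.$$
Then $x^{(i)}$ is a unitary path in the corner at $s(\gamma_i)$, starting at the unit, and $x^{(1)}=x$. With indices modulo $k$ we have $x^{(i)}_tS_{\gamma_i}(0)=S_{\gamma_i}(t)x^{(i+1)}_t$. Lift these paths to the corners of $D$ and conjugate by their adjoints. Now each $S_{\gamma_i}(t)$ is constant modulo $J_\gamma$. Since the solitary loops are disjoint, we can arrange this for all of them.

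Write $S=S(0)$ and $Q_t=\sum_eS_e(t)S_e(t)^*$. Choose a path $z_t\in\UU$ with $z_0=1$ and $z_tQ_0z_t^*=Q_t$. Then
$$U_t=\sum_{e\in F^1}S_e(t)S_e^*+z_t(1-Q_0)$$
is a path in $\UU$ with $U_0=1$ and $S(t)=U_tS$. Factor it as $\prod_vU_t^v$ with $U^v_t\in U_0(1+P_vDP_v)$. If $v$ is on a solitary loop $\gamma$, then $U^v_t\in U_0(1+P_vJ_\gamma P_v)$ by the previous paragraph. Multiply $S$ by the $U_1^v$ one at a time. The intermediate families are homotopic to $S$, so they determine the same ideals $J_\gamma$. Lemma~\ref{vertexlemma} and \eqref{delta} give $\delta_S(U_1)=0$, as required.

Next apply this to the homomorphisms $\Phi_t:C^*(E)\to C([0,1],D)$ given by $\Phi_t(a)(s)=\phi_{st}(a)$, which again form a stationary homotopy. We obtain a unitary path $V_s$ with $\Ad V_s\circ\phi_0$ uniformly close to $\phi_s$ on a given finite set. The path $v_s=V_sV_0^*$ has the same property and starts at $1$.

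Finally, let $X_n$ be increasing finite sets with dense union in $C^*(E)$, and put $\phi^1_s=\phi_s$. Given a stationary homotopy $\phi^n$ ending at $\phi_1$, choose a path $v^n$ with $v^n_0=1$ such that $\Ad v^n_s\circ\phi^n_0$ is within $2^{-n}$ of $\phi^n_s$ on $X_n$ for all $s$. Put
$$\phi^{n+1}_s=\Ad\big(v^n_1(v^n_s)^*\big)\circ\phi^n_s.$$
This is a stationary homotopy from $\Ad v^n_1\circ\phi^n_0$ to $\phi_1$, and it stays within $2^{1-n}$ of $\phi_1$ on $X_n$. So $\Ad v^{n+1}_s\circ\phi^{n+1}_0$ is within $2^{2-n}$ of $\phi_1$ on $X_n$. Concatenating the paths $s\mapsto v^n_sv^{n-1}_1\cdots v^1_1$ shows that $\phi_0\sim\phi_1$.
\end{proof}

\section{Automorphisms and endomorphisms}\label{autend}

Throughout this section $E$ is a countable graph and $\A=C^*(E)$.

\begin{theorem}\label{weak}
We have $\Aut(\A)\cap\End_0(\A)=\Aut_0(\A)$, and the inclusion $\Aut_0(\A)\to\End_0(\A)$ is a weak homotopy equivalence.
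\end{theorem}

To use Theorem~\ref{rigid} we must record what an endomorphism does to the solitary loops. Let $\gamma\in\Gamma$ be based at $w$, and let $I_\gamma$ be the ideal of $\A$ generated by $p_w-s_\gamma s_\gamma^*$. If a path $\alpha$ from $w$ leaves $\gamma$, then $s_\alpha\in I_\gamma$. So $p_w(\A/I_\gamma)p_w$ is generated by the unitary $s_\gamma$.

This unitary has spectrum $\T$. To see this, represent $\A$ on the $\ell^2$-space of the infinite paths $\nu\gamma\gamma\cdots$, and multiply the operator of the last edge of $\gamma$ by $z\in\T$. Then $p_w$ has rank one and $s_\gamma=zp_w$. We may therefore identify $p_w(\A/I_\gamma)p_w$ with $C(\T)$.

\begin{definition}
Let $\phi\in\End_0(\A)$. Choose $x\in\A$ with $x^*x=p_w$ and $xx^*=\phi(p_w)$. The \emph{symbol} $\sigma_\gamma(\phi):\T\to\T$ is the image of $x^*\phi(s_\gamma)x$ in $C(\T)$.
\end{definition}

The map $\phi$ takes each projection to an equivalent one. So $x$ exists, $\phi(I_\gamma)\subseteq I_\gamma$, and the symbol is unitary. Because $C(\T)$ is commutative, the identification of $\phi(p_w)(\A/I_\gamma)\phi(p_w)$ with $C(\T)$ does not depend on $x$. Locally $x$ can be chosen continuously in $\phi$, so the symbol is continuous in $\phi$ and has degree one. The map $a\mapsto x^*\phi(a)x$ induces $f\mapsto f\circ\sigma_\gamma(\phi)$ on $C(\T)$, whence
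$$\sigma_\gamma(\phi\psi)=\sigma_\gamma(\psi)\circ\sigma_\gamma(\phi).$$
Let $\End_1(\A)$ be the submonoid of $\End_0(\A)$ on which every symbol is the identity. Note that each map $\T\to\T$ of degree one can be written uniquely as
\begin{equation}\label{polar}
z\mapsto\zeta ze^{i\theta(z)},\qquad\zeta\in\T,\quad\theta\in C(\T,\R),\quad\textstyle\int\theta=0,
\end{equation}
and that $\zeta$ and $\theta$ depend continuously on the map.

A \emph{family} will mean a continuous map $\phi:Y\to\End_0(\A)$ on a finite CW complex. We also view it as a homomorphism $\A\to C(Y,\A)$, and as a $C(Y)$-linear endomorphism of $C(Y,\A)$. The latter is nondegenerate, by Dini's theorem applied to the finite sums of vertex projections.

For a homotopy of families the ideal $J_\gamma$ is $C(Y,I_\gamma)$. If the symbols are constant along the homotopy, then it is stationary: any path of partial isometries from $\phi_0(p_w)$ to $\phi_t(p_w)$ starting at $\phi_0(p_w)$ will serve as $x_t$. Theorem~\ref{rigid} now gives the following.

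\begin{lemma}\label{constant}
If two families $\phi,\psi$ are homotopic with constant symbols, then $\phi\sim\psi$ as endomorphisms of $C(Y,\A)$. If in addition both are families of automorphisms, then they are homotopic through families of automorphisms.
\end{lemma}

The homotopy in the second statement is $\Ad v_t\circ\phi$, $t\in[0,\infty]$.

\begin{lemma}\label{prescribe}
Let $\phi$ be a family over $Y$. For each $\gamma\in\Gamma$ let $\zeta_\gamma:Y\to\T$ and $\theta_\gamma:Y\to C(\T,\R)$ be continuous. There is a family $(\phi^t_y)$ over $Y\times[0,1]$ with
$$\sigma_\gamma(\phi^t_y)=\zeta_\gamma(y)\,e^{it\theta_\gamma(y)}\,\sigma_\gamma(\phi_y)$$
as a pointwise product, and with $\phi^t_y=\phi_y$ whenever $\zeta_\gamma(y)=1$ and $t\theta_\gamma(y)=0$ for all $\gamma$. In particular, families in $\End_1(\A)$ which are homotopic in $\End_0(\A)$ are homotopic in $\End_1(\A)$.
\end{lemma}

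\begin{proof}
Regard $\theta_\gamma$ as a self-adjoint element of $\phi(p_w)C(Y,\A/I_\gamma)\phi(p_w)$. Lift it to a self-adjoint $h_\gamma\in\phi(p_w)C(Y,\A)\phi(p_w)$ which vanishes on the closed set $\{y:\theta_\gamma(y)=0\}$. If $e$ is the last edge of $\gamma$, put $\phi^t(s_e)=\zeta_\gamma\phi(s_e)\exp(ith_\gamma)$. Leave all other generators unchanged. No source or range projection is altered, so this defines a family with the stated properties. For the last assertion, apply the construction to the homotopy, using \eqref{polar} to cancel its symbols.
\end{proof}

\begin{lemma}\label{invert}
A family whose symbols are all homeomorphisms is homotopic, with constant symbols, to a family of automorphisms.
\end{lemma}

\begin{proof}
By Lemma~\ref{prescribe}, the topological monoid $\End_1(\A)$ is path connected. Its shear map $(a,b)\mapsto(a,ab)$ is therefore a weak equivalence, and $[Y,\End_1(\A)]$ is a group. By Lemma~\ref{constant}, every family in $\End_1(\A)$ is invertible modulo $\sim$.

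Let $\phi$ be the given family. Applying Lemma~\ref{prescribe} to the identity, we find a family $\chi$ whose symbols are the inverse homeomorphisms. Both $\chi\phi$ and $\phi\chi$ lie in $\End_1(\A)$. Thus $\phi$ has a left and a right inverse modulo $\sim$, and so it has a two-sided one.

Theorem~\ref{intertwine} gives a path $u_t$ with $u_0=1$ such that $\Ad u_t\circ\phi$ converges to an automorphism of $C(Y,\A)$. The limit is $C(Y)$-linear, so it is a family of automorphisms. Conjugation by unitaries does not change symbols, so $\Ad u_t\circ\phi$, $t\in[0,\infty]$, is the desired homotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
Let $N$ be the group $\Aut(\A)\cap\End_0(\A)$. We show that the homomorphism $[Y,N]\to[Y,\End_0(\A)]$ is bijective for every finite CW complex $Y$.

Given any family, Lemma~\ref{prescribe} lets us shrink the functions $\theta$ in \eqref{polar} linearly to zero. The symbols become rotations, and Lemma~\ref{invert} applies. This proves surjectivity.

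Now let $\alpha:Y\to N$ be null-homotopic in $\End_0(\A)$. Its symbols are homeomorphisms, so each function $s\mapsto s+\theta(e^{is})$ is strictly increasing. This remains true as $\theta$ shrinks. Hence the deformation $\alpha^t$ just described is a family over $Y\times[0,1]$ to which Lemma~\ref{invert} applies. Let $\beta^t$ be the resulting family of automorphisms. By Lemma~\ref{constant}, $\alpha$ is homotopic in $N$ to $\beta^0$, and hence to $\beta^1$. So we may assume that the symbols of $\alpha$ are rotations $z\mapsto\zeta_\gamma(y)z$.

Each $\zeta_\gamma:Y\to\T$ is null-homotopic, since $\alpha$ is. Let $\rho_y$ be the automorphism which multiplies the generator of the last edge of each $\gamma$ by $\overline{\zeta_\gamma(y)}$. Then $\rho$ is null-homotopic in $N$, and $\rho\alpha$ lies in $\End_1(\A)$. By Lemma~\ref{prescribe}, $\rho\alpha$ is null-homotopic in $\End_1(\A)$. By Lemma~\ref{constant} it is null-homotopic in $N$, and so is $\alpha$. This proves injectivity.

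Taking $Y$ to be a point gives $N=\Aut_0(\A)$. In a path connected topological monoid, free and based homotopy classes of spheres agree. Taking $Y=S^n$ therefore finishes the proof.
\end{proof}

\section{Homotopy groups and the vertex matrix}\label{vertex}

Now let $E$ be row-finite, and let $U_v=U(p_vC^*(E)p_v)$. An edge $e$ defines a homomorphism
$$j_e:U_{r(e)}\to U_{s(e)},\qquad j_e(u)=s_eus_e^*+p_{s(e)}-s_es_e^*.$$
For $n\geq1$ define
$$(A_E-I)_n:\prod_{v\in E^0}\pi_n(U_v)\to\prod_{v\text{ not a sink}}\pi_n(U_v),\qquad x\mapsto\Big(\sum_{s(e)=v}(j_e)_*x_{r(e)}-x_v\Big)_v.$$
For $n=0$ we need only the kernel. By this we mean the group of $x\in\prod_v\pi_0(U_v)$ with $x_v=\prod_{s(e)=v}(j_e)_*x_{r(e)}$ whenever $v$ is not a sink.

Give $\GG=\prod_{v\in E^0}U_v$ and $\HH=\prod_{v\text{ not a sink}}U_v$ the product topology. We regard $\HH$ as a subgroup of $\GG$, and $g\in\GG$ as the multiplier $\sum_vg_v$.

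\begin{theorem}\label{sequence}
Let $E$ be a row-finite graph, and let $\A$ be $C^*(E)$ or $C^*(E)\otimes\K$. Let $W$ be the unitary group of $\M(\A)$ with the strict topology. There is a long exact sequence
$$\cdots\to\pi_n(\GG)\to\pi_n(W)\times\pi_n(\HH)\to\pi_n(\Aut(\A))\to\pi_{n-1}(\GG)\to\cdots$$
ending at $\pi_0(W)\times\pi_0(\HH)$, in which the first map is given by the inclusion $\GG\to W$ and by $(A_E-I)_n$. In the stable case it reduces, for each $n\geq1$, to the exact sequence of groups
$$0\to\coker(A_E-I)_n\to\pi_n\big(\Aut(C^*(E)\otimes\K)\big)\to\ker(A_E-I)_{n-1}\to0.$$
\end{theorem}

\begin{proof}
The algebra $C^*(E)\otimes\K$ is itself a graph algebra \cite{Tom3}. So in both cases Theorem~\ref{weak} lets us replace $\Aut(\A)$ by $\End(\A)$. Let $\{\epsilon_{ij}\}$ be matrix units for the second tensor factor, which is $\C$ in the first case. Let $C\subseteq\A$ be generated by the $p_v\otimes\epsilon_{ij}$.

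For $h\in\HH$, let $\rho_h$ be the endomorphism given by $p_v\mapsto p_v$ and $s_e\mapsto hs_e$, tensored with the identity. An endomorphism $\phi$ which fixes $C$ pointwise equals $\rho_h$ for a unique $h$. It is given by
$$h_v\otimes\epsilon_{11}=\sum_{s(e)=v}\phi(s_e\otimes\epsilon_{11})(s_e^*\otimes\epsilon_{11}),$$
and so depends continuously on $\phi$. We claim that
$$\Pi:W\times\HH\to\End(\A),\qquad\Pi(u,h)=\Ad u\circ\rho_h,$$
is a Serre fibration.

Let $\phi_t$ be a homotopy of maps from a cube to $\End(\A)$, and let $(u_0,h_0)$ lift $\phi_0$. For each $v$ choose a continuous family of partial isometries $x_{v,t}$ from $\phi_0(p_v\otimes\epsilon_{11})$ to $\phi_t(p_v\otimes\epsilon_{11})$, equal to the first projection at $t=0$. Put
$$z_t=\sum_{v,i}\phi_t(p_v\otimes\epsilon_{i1})\,x_{v,t}\,\phi_0(p_v\otimes\epsilon_{1i}).$$
By nondegeneracy and Dini's theorem, the sum converges strictly, uniformly in the parameters. It is a continuous family in $W$ with $z_0=1$, and $\Ad z_t\circ\phi_0=\phi_t$ on $C$. Thus $\Ad(z_tu_0)^*\circ\phi_t$ fixes $C$ and equals $\rho_{h_t}$ for a continuous $h_t$. The pair $(z_tu_0,h_t)$ is the required lift.

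Define $\lambda:\GG\to\HH$ by $\lambda(g)_v=\prod_{s(e)=v}j_e(g_{r(e)})$, so that $\lambda(g)s_e=s_eg$. Write $\bar g$ for the projection of $g$ to $\HH$. The unitaries in $W$ which commute with $C$ are exactly the elements of $\GG$, and on them the strict topology is the product topology. It follows that the nonempty fibres of $\Pi$ are the orbits of the free action
$$(u,h)\cdot g=(ug,\ \bar g^*h\lambda(g)).$$
In particular, the fibre over the identity is $\GG$, embedded by $g\mapsto(g,\bar g^*\lambda(g))$. The homotopy sequence of $\Pi$ is the asserted sequence. Because the fibres are the orbits of a free action, the connecting map to $\pi_0(\GG)$ is also a homomorphism.

In the stable case, a map $S^n\to W$ is a unitary in the multiplier algebra of the separable stable algebra $C(S^n,\A)$. The unitary group of that multiplier algebra is norm connected \cite{CH}. So all homotopy groups of $W$ vanish.
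\end{proof}

\section{Homotopy groups for 1-sink extensions}\label{sinks}

At a sink we have $U_v=\T$. At a vertex with two simple loops, the coefficients are $K$-groups.

\begin{lemma}\label{Kstable}
Let $E$ be row-finite, and suppose that $v$ is the base of two distinct simple loops. Then the natural map $\pi_n(U_v)\to K_{n+1}(p_vC^*(E)p_v)$ is an isomorphism for all $n\geq0$.
\end{lemma}

\begin{proof}
It suffices to show that the corner is $K$-stable in the sense of \cite{Tho2}. This property holds for stable algebras and passes to extensions and inductive limits \cite{Tho2}. It also holds for purely infinite simple algebras \cite{Zha}.

Exhaust $E$ by finite subgraphs in which each vertex emits either all or none of its edges. This writes $C^*(E)$ as an inductive limit and reduces us to finite $E$. By the ideal theory of \cite{BPRS}, $C^*(E)$ then has a finite composition series whose factors are purely infinite simple, or Morita equivalent to $\C$ or $C(\T)$. Cut this series down by $p_v$. The two loops make $p_v$ properly infinite, so no resulting factor has a nonzero finite-dimensional representation. The type~I factors are thus separable continuous-trace algebras with spectrum of dimension at most one and with all fibres $\K$. They are stable by \cite[\S\S10.8--10.9]{Dix}.
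\end{proof}

Let $G$ be a finite strongly connected graph in which every vertex is the base of two simple loops. A \emph{1-sink extension} $E$ of $G$ is obtained by adding a finite set $H$ of vertices, and finitely many edges with range in $H$. One requires that $H$ contain no sources, no loops, and exactly one sink $v_0$. The \emph{Wojciech vector} $\omega_E\in\Z^{G^0}$ counts, for each $w\in G^0$, the paths from $w$ to $v_0$ whose first edge leaves $G$. Its class in $\coker(A_G-I)\cong\ext(C^*(G))$ is the class of the extension $C^*(E)$; see \cite{Tom1,Tom2}.

\begin{corollary}\label{onesink}
Let $E$ be a 1-sink extension of such a graph $G$. Write $K_i=K_i(C^*(E))$ and $\pi_n=\pi_n(\Aut(C^*(E)\otimes\K))$. Let $N_i$ be the kernel of $A_G-I$ on $K_i^{G^0}$, and let
$$N_\omega=\{(x,m)\in K_0^{G^0}\oplus\Z:(A_G-I)x+m\,\omega_E\otimes[p_{v_0}]=0\}.$$
There are exact sequences
\begin{gather*}
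0\to\big(\ext(C^*(G))\otimes K_0\big)\big/\big\langle[\omega_E]\otimes[p_{v_0}]\big\rangle\to\pi_1\to N_1\to0,\\
0\to\ext(C^*(G))\otimes K_1\to\pi_2\to N_\omega\to0,\\
0\to\ext(C^*(G))\otimes K_{n+1}\to\pi_n\to N_n\to0\qquad(n\geq3).
\end{gather*}
\end{corollary}

\begin{proof}
For $w\in G^0$ the projection $p_w$ is full. So Lemma~\ref{Kstable} identifies $\pi_n(U_w)$ with $K_{n+1}$, and the edges of $G$ induce the identity. Since $H$ has no loops, the block of $(A_E-I)_n$ indexed by $H\setminus\{v_0\}$ is triangular and invertible. Eliminating it changes neither kernel nor cokernel. What remains is the map $K_{n+1}^{G^0}\oplus\pi_n(\T)\to K_{n+1}^{G^0}$ which is $A_G-I$ on the first summand. The second summand vanishes unless $n=1$, and then its generator goes to $\omega_E\otimes[p_{v_0}]$. Now apply Theorem~\ref{sequence}.
\end{proof}

The next example has a solitary loop.

\begin{example}
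Let $E$ have a vertex $v$, one loop $e$ at $v$, and one edge $f$ from $v$ to a sink. Both $C^*(E)$ and its corner at $v$ are isomorphic to the Toeplitz algebra $\mathcal T$. The group $U_v$ fibres over $U_0(C(\T))\simeq\T$ with fibre $U(1+\K)$, and the scalars give a homotopy section. So $\pi_n(U_v)$ is zero for even $n$ and is $\Z$ for odd $n\geq3$. Also $\pi_1(U_v)=\Z a\oplus\Z b$, where $a$ is the loop of scalars and $b$ rotates the rank one projection $s_fs_f^*$.

The map $j_e$ induces the identity on the homotopy groups of $U(1+\K)$ and sends $a$ to $a-b$. The map $j_f$ sends the generator $c$ of $\pi_1(\T)$ to $b$. Thus $(A_E-I)_1$ sends $a,b,c$ to $-b,0,b$, and $(A_E-I)_n=0$ for $n\geq2$. Theorem~\ref{sequence} gives
$$\pi_n(\Aut(\mathcal T\otimes\K))\cong\begin{cases}\Z^2&\text{if }n=2,\\ \Z&\text{if }n=1\text{ or }n\geq3.\end{cases}$$
\end{example}

We close with an observation about the integer $m$ in Corollary~\ref{onesink}. By the proof of Theorem~\ref{sequence}, the integer attached to $\alpha:S^2\to\Aut(C^*(E)\otimes\K)$ is the degree of the clutching function of the line bundle $y\mapsto\alpha_y(p_{v_0}\otimes\epsilon_{11})$. Up to sign, this is the image of $\alpha$ in $\pi_2(\Aut(\K))=\Z$ under restriction to the ideal of the sink. Now any locally trivial bundle over $S^3$ with fibre $C^*(E)\otimes\K$ contains a bundle of these ideals, which has a Dixmier-Douady class $m\in H^3(S^3;\Z)=\Z$. The corollary shows that an integer $m$ occurs in this way if and only if
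$$m\,[\omega_E]\otimes[p_{v_0}]=0\quad\text{in }\ext(C^*(G))\otimes K_0(C^*(E)).$$

\end{document}
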